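\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathsf g}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\cum}{cum}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\Cov}{Cov}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Exact convergence rates for simplex-volume interactions]
{Exact convergence rates for a nonlinear Fokker--Planck equation with simplex-volume interactions and arbitrary initial data}
\author{Claude}
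\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exponential rate of convergence to equilibrium, in quadratic Wasserstein distance, of every solution with finite second moment of the Fokker--Planck equation with simplex-volume interactions. The rate is the minimum of three exponents, which come from the covariance, from the slowest nonvanishing cumulant, and from the tails of the initial measure. This removes the compact support and skewness assumptions from a theorem of Kim, Park and Shim. We give a necessary and sufficient tail condition for a purely exponential bound at this rate, compute the leading constant, and find the optimal moment assumptions. We also determine the distance and the excess free energy at all large times, up to constant factors and a bounded time shift.
\end{abstract}

\keywords{nonlinear Fokker--Planck equation, Wasserstein distance, Gaussian smoothing, cumulants, heavy tails}
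\maketitle

\section{Introduction}

Entropy and transportation inequalities give exponential convergence to equilibrium for many Fokker--Planck equations \cite{AMTU,CMV}. The resulting exponent applies to a whole class of initial data, and an individual solution may converge much faster. We determine the exponent of each individual solution of
\begin{equation}\label{PDE}
\partial_t\rho_t
=\nabla\cdot\Bigl(\rho_t\nabla\frac{\delta\mathcal V_n}{\delta\rho}[\rho_t]\Bigr)+\gamma\Delta\rho_t
\qquad\text{on }\R^d.
\end{equation}
Here $\gamma>0$, $1\le n\le d$, and $\mathcal V_n[\rho]$ is the mean squared volume of the simplex spanned by $n+1$ independent samples from $\rho$. By \cite{PWZ}, it equals $c_ne_n(\lambda_1,\dots,\lambda_d)$, where $c_n=(n+1)/n!$, the $\lambda_i$ are the covariance eigenvalues of $\rho$, and $e_n$ is the elementary symmetric polynomial of degree $n$. The associated free energy is $\mathcal E[\rho]=\gamma\int\rho\log\rho+\mathcal V_n[\rho]$.

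Kim, Park and Shim \cite{KPS} proved that \eqref{PDE} is well posed in $\mathcal P_2(\R^d)$ and that every solution converges to a Gaussian measure $\rho_\infty$. After a translation and a rotation, we assume throughout that $\rho_0$ is centered and has diagonal covariance $\Sigma_0$. Then $\rho_\infty=\mathcal N(0,\Sigma_\infty)$ with $\Sigma_\infty=\diag(\lambda_1^\infty,\dots,\lambda_d^\infty)$. For $n<d$ one has $\Sigma_\infty=\lambda_*I_d$, where $2c_n\binom{d-1}{n-1}\lambda_*^n=\gamma$. For $n=d$, the limit $\Sigma_\infty$ is the positive definite matrix in $\Sigma_0+\R I_d$ with determinant $\gamma/(2c_d)$. Put
\[
a_i:=\gamma/\lambda_i^\infty,\qquad a:=(a_1,\dots,a_d),\qquad \beta_*:=\min_ia_i.
\]
If $\Sigma_0\ne\Sigma_\infty$, the covariance converges with the exponent
\[
\kappa:=\begin{cases}
2(a_1+\dots+a_d),&n=d,\\
2\beta_*(d-n)/(d-1),&n<d,\ \Sigma_0\notin\R I_d,\\
2n\beta_*,&n<d,\ \Sigma_0\in\R I_d.
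\end{cases}
\]
If $\Sigma_0=\Sigma_\infty$, we set $\kappa:=\infty$ and $e^{-\kappa t}:=0$.

The main theorems of \cite{KPS} give the sharp Wasserstein rate in two situations. It is $\kappa$ if $n<d$, $\Sigma_0\notin\R I_d$ and $\rho_0\in\mathcal P_4$ \cite[Theorem~1.2]{KPS}. It is $\min\{\kappa,3\beta_*\}$ if $\rho_0$ is compactly supported and has a nonzero third moment in the coordinates with $a_i=\beta_*$ \cite[Theorem~1.3]{KPS}. The case of vanishing third moments is left open in \cite[Remark~5.14]{KPS}.

Since the solution is a Gaussian convolution of a contracted copy of $\rho_0$, some extensions follow from known smoothing estimates. Paulin and Whalley \cite{PW} proved a second-order estimate under a fourth moment. Fang, Koike and Su \cite[Proposition~2.1]{FKS} proved a third-order estimate under a sixth moment, which already allows compact support to be replaced by $\rho_0\in\mathcal P_6$ above. Chen and Niles-Weed \cite{CNW} found the exact asymptotics of $W_2$ along the heat flow for sub-Gaussian measures with any number of matching moments. Their theorem describes the non-Gaussian part of $\rho_t$ when $\rho_0$ is sub-Gaussian and $\Sigma_0$ is isotropic. In the opposite direction, power-law tails are known to produce slower relaxation for the Ornstein--Uhlenbeck equation \cite{TSP}, and the spectrum of its generator in polynomially weighted spaces depends on the weight \cite[Appendix~A]{GW}.

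Three questions remain after these results.
\begin{quote}
\begin{enumerate}
\item What is the rate for an arbitrary $\rho_0\in\mathcal P_2(\R^d)$, and exactly when does a purely exponential bound hold at that rate?
\item What is the leading term of the distance?
\item How large is the distance at a given time if the tails of $\rho_0$ are irregular?
\end{enumerate}
\end{quote}

Let $X=(X_1,\dots,X_d)$ have law $\rho_0$, and define the \emph{tail exponent}
\[
\tau:=\tfrac12\min_ia_ip_i,\qquad p_i:=\sup\{p:\E|X_i|^p<\infty\}\in[2,\infty].
\]
For a multi-index $\alpha$ with $a\cdot\alpha<2\tau$, the joint cumulant $\cum_\alpha(X)$ exists (see Section~\ref{sec:prelim}). The \emph{cumulant exponent} is
\[
\sigma:=\min\{a\cdot\alpha:\ |\alpha|\ge3,\ a\cdot\alpha<2\tau,\ \cum_\alpha(X)\ne0\},
\]
with $\min\emptyset=\infty$. Finally, set
\[
\omega:=\min\{\kappa,\sigma,\tau\}.
\]
We denote by $K\ge0$ the constant defined in \eqref{eq:K} below. It is positive if and only if $\min\{\kappa,\sigma\}\le\tau$.

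\begin{theorem}[Sharp rate for arbitrary initial data]\label{thm:rate}
Let $\rho_0\in\mathcal P_2(\R^d)$ and $\rho_0\ne\rho_\infty$. Then $\omega<\infty$, and the following hold.
\begin{enumerate}
\item $\displaystyle\limsup_{t\to\infty}t^{-1}\log W_2(\rho_t,\rho_\infty)=-\omega$.
\item The function $e^{\omega t}W_2(\rho_t,\rho_\infty)$ is bounded if and only if, for every $i$ with $a_i<\omega$,
\begin{equation}\label{eq:tail}
\PP(|X_i|>r)=O\bigl(r^{-2\omega/a_i}(\log r)^{\omega/a_i-1}\bigr)\qquad\text{as }r\to\infty.
\end{equation}
\item One always has $\liminf_{t\to\infty}e^{\omega t}W_2(\rho_t,\rho_\infty)\ge K$. Moreover,
\[
\lim_{t\to\infty}e^{\omega t}W_2(\rho_t,\rho_\infty)=K
\]
if and only if the condition in (2) holds with $o$ in place of $O$.
\end{enumerate}
\end{theorem}

In particular, every nonstationary datum with finite moments of all orders satisfies $W_2(\rho_t,\rho_\infty)\sim Ke^{-\min\{\kappa,\sigma\}t}$ with $K>0$. The theorem also shows that the sixth moment is optimal for the rate $3\beta_*$, and that the optimal replacement for the fourth moment in \cite[Theorem~1.2]{KPS} is the moment of order $\max\{2,4(d-n)/(d-1)\}$ (see Corollary~\ref{cor:moments}).

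We deduce Theorem~\ref{thm:rate} from a decomposition of the squared distance. Let $\Phi_t$ be the diagonal contraction matrix of the flow, recalled in Proposition~\ref{prop:KPS}. For $\theta>0$, define
\[
\mathcal B_t:=\{x\in\R^d:\ x\cdot\Sigma_\infty^{-1}x\le4\omega t\},\qquad
D_\theta(t):=\E\bigl[\dist(\Phi_tX,\theta\mathcal B_t)^2\bigr].
\]

\begin{theorem}[Leading-order asymptotics]\label{thm:leading}
Let $\rho_0\in\mathcal P_2(\R^d)$ and $\rho_0\ne\rho_\infty$. For every $\eta\in(0,1)$ there is $\delta>0$ such that, for all large $t$,
\[
D_{1+\eta}(t)-e^{-(2\omega+\delta)t}
\le W_2^2(\rho_t,\rho_\infty)-K^2e^{-2\omega t}
\le D_{1-\eta}(t)+e^{-(2\omega+\delta)t}.
\]
\end{theorem}

The term $K^2e^{-2\omega t}$ is the cost of a small gradient displacement, found by solving a linearized Monge--Amp\`ere equation as in \cite{AST,CNW}. The other term is the cost of bringing the outlying mass back to $\mathcal B_t$. The main point is that, once inside this ellipsoid, that mass is absorbed by the Gaussian at negligible cost. We prove this with an $L^q$ estimate for $q$ close to one (see Proposition~\ref{prop:coupling}). For power-law tails the theorem gives an exact equivalent, which contains a power of $t$ (see Corollary~\ref{cor:power}). The radius of $\mathcal B_t$ is the threshold $\sqrt{2\log(1/m)}$ for the mass $m=e^{-2\omega t}$, a scale familiar from sparse mixture detection \cite{DJ}. A similar logarithmic correction occurs in the entropic central limit theorem \cite{BCG}.

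The upper limit in Theorem~\ref{thm:rate} need not be a limit, so the third question requires a separate result. For a centered random vector $U$, let $\widetilde U$ be a centered Gaussian vector with the same covariance, and put
\[
M_R(U):=\sum_{|\alpha|\ge3}\frac1{\alpha!}\Bigl(\E[U^\alpha;|U|\le R]-\E\widetilde U^\alpha\Bigr)^2+\E\bigl[|U|^2;|U|>R\bigr].
\]
With $U_t:=(e^{-a_1t}X_1,\dots,e^{-a_dt}X_d)$, define
\[
S(t):=e^{-2\kappa t}+M_{\sqrt{\beta_*t}}(U_t).
\]

\begin{theorem}[Two-sided bounds at all large times]\label{thm:alltimes}
Let $\rho_0\in\mathcal P_2(\R^d)$ and $\rho_0\ne\rho_\infty$. There are $C,T>0$ such that, for all large $t$,
\[
C^{-1}S(t+T)\le W_2^2(\rho_t,\rho_\infty)\le C\bigl(\mathcal E[\rho_t]-\mathcal E[\rho_\infty]\bigr)\le C^2S(t-T).
\]
Consequently, $\limsup_{t\to\infty}t^{-1}\log(\mathcal E[\rho_t]-\mathcal E[\rho_\infty])=-2\omega$.
\end{theorem}

This rests on a two-sided Gaussian smoothing estimate that requires only second moments (see Lemma~\ref{lem:smoothing}). Its upper half combines the use of a $\chi^2$ bound and Talagrand's inequality, as in \cite{KPS,Zhai}, with a truncation, as in \cite{PW}. Its lower half recovers the truncated moments of all orders from the Wasserstein distance. The shift $T$ cannot be omitted (see Section~\ref{subsec:example}).

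Section~\ref{sec:prelim} collects the results we use from \cite{KPS} and some Gaussian identities. Theorems~\ref{thm:leading}, \ref{thm:rate} and \ref{thm:alltimes} are proved in Sections~\ref{sec:leading}, \ref{sec:rates} and \ref{sec:alltimes}, respectively. The appendix contains the proof of the smoothing estimate.

\section{Preliminaries}\label{sec:prelim}

Unless stated otherwise, constants may depend on $\rho_0,d,n,\gamma$ and on fixed auxiliary parameters, and asymptotic notation refers to $t\to\infty$. We write $\|\cdot\|$ for the operator norm and $\|Y\|_2:=(\E|Y|^2)^{1/2}$. The relative entropy is denoted by $\mathcal H(\cdot\mid\cdot)$, and the unit multi-indices by $\mathbf e_i$.

\subsection{Representation and covariance dynamics}

The following statement collects parts of Propositions~3.3, 3.4, 3.7, 4.1, 5.1, Corollary~5.4 and Theorem~3.6 of \cite{KPS}. The notation $\hat\lambda_i$ means that the $i$-th eigenvalue is omitted.

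\begin{proposition}[Kim--Park--Shim]\label{prop:KPS}
Let $\rho_0\in\mathcal P_2(\R^d)$.
\begin{enumerate}
\item The covariance of $\rho_t$ is $\Sigma_t=\diag(\lambda_i(t))$, where
\begin{equation}\label{eq:ODE}
\lambda_i'=2\gamma-4c_n\lambda_ie_{n-1}(\hat\lambda_i),\qquad
\max_i|\lambda_i(t)-\lambda_i^\infty|\asymp e^{-\kappa t}.
\end{equation}
\item The measure $\rho_t$ is the law of $Y_t:=\Phi_tX+Z_t$. Here $Z_t\sim\mathcal N(0,Q_t)$ is independent of $X$, the matrix $Q_t=\Sigma_t-\Phi_t\Sigma_0\Phi_t$ is positive definite for $t>0$, and
\[
\Phi_t=\diag(r_i(t)),\qquad r_i(t)=\exp\Bigl(-2c_n\int_0^te_{n-1}(\hat\lambda_i(u))\dd u\Bigr).
\]
\item With $\mu_t:=\mathcal N(0,\Sigma_t)$, one has, for $t>0$,
\begin{gather*}
W_2^2(\rho_t,\rho_\infty)\ge\sum_i\bigl(\sqrt{\lambda_i(t)}-\sqrt{\lambda_i^\infty}\bigr)^2=W_2^2(\mu_t,\rho_\infty),\\
\mathcal E[\rho_t]-\mathcal E[\mu_t]=\gamma\mathcal H(\rho_t\mid\mu_t).
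\end{gather*}
\end{enumerate}
\end{proposition}

We also need the leading coefficients of $\lambda_i(t)-\lambda_i^\infty$ and $r_i(t)$.

\begin{lemma}[Refined covariance asymptotics]\label{lem:cov}
There are $\bar r_i>0$ such that $r_i(t)=\bar r_ie^{-a_it}(1+O(e^{-\kappa t}))$. If $\kappa<\infty$, there are $b\in\R^d\setminus\{0\}$ and $\delta>0$ such that
\[
\lambda_i(t)=\lambda_i^\infty+b_ie^{-\kappa t}+O(e^{-(\kappa+\delta)t}).
\]
Moreover, $W_2^2(\mu_t,\rho_\infty)\asymp\mathcal E[\mu_t]-\mathcal E[\rho_\infty]\asymp e^{-2\kappa t}$.
\end{lemma}

\begin{proof}
By \eqref{eq:ODE}, $2c_ne_{n-1}(\hat\lambda_i(t))=a_i+O(e^{-\kappa t})$, and integration gives the first claim. The rest is trivial if $\kappa=\infty$, so let $\kappa<\infty$.

The vector $y:=\lambda-\lambda^\infty$ satisfies $y'=-Jy+O(e^{-2\kappa t})$, where $-J$ is the Jacobian of the system at $\lambda^\infty$. For $n<d$ the matrix $J$ is symmetric, by permutation symmetry. For $n=d$ it has rank one and positive trace. In both cases it is diagonalizable over $\R$. Each coordinate $\xi$ of $y$ in an eigenbasis satisfies $\xi'=-\nu\xi+O(e^{-2\kappa t})$ and $\xi=O(e^{-\kappa t})$, where $\nu$ is the eigenvalue. If $\nu>\kappa$, Duhamel's formula gives $\xi=O(e^{-(\kappa+\delta)t})$. If $\nu\le\kappa$, integrating $(e^{\nu t}\xi)'$ over $[t,\infty)$ gives $\xi=ce^{-\nu t}+O(e^{-2\kappa t})$, with $c=0$ unless $\nu=\kappa$. This proves the expansion, with $Jb=\kappa b$. The lower bound in \eqref{eq:ODE} shows that $b\ne0$.

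Up to a constant, $\mathcal E[\mu_t]=c_ne_n(\lambda)-\frac\gamma2\sum_i\log\lambda_i$. Its time derivative is $-\sum_i(\lambda_i')^2/(4\lambda_i)$, and $\lambda'=-\kappa be^{-\kappa t}+o(e^{-\kappa t})$. Integration over $[t,\infty)$ gives the estimate of the energy. The estimate of $W_2$ follows from Proposition~\ref{prop:KPS}(3).
\end{proof}

\subsection{Cumulants and the leading constant}

Set $\Theta:=\max_i|X_i|^{1/a_i}$. Then
\begin{equation}\label{eq:Theta}
|X^\alpha|\le\Theta^{a\cdot\alpha},\qquad \E\Theta^\nu<\infty\quad\text{for }0\le\nu<2\tau.
\end{equation}
The cumulants are defined by the formal identity
\[
\sum_{\alpha\ne0}\cum_\alpha(X)\frac{z^\alpha}{\alpha!}=\log\sum_\alpha\E X^\alpha\frac{z^\alpha}{\alpha!}.
\]
Thus $\cum_\alpha(X)$ is a fixed linear combination of products $\E X^{\alpha^1}\cdots\E X^{\alpha^k}$ with $\alpha^1+\dots+\alpha^k=\alpha$, and it exists if $a\cdot\alpha<2\tau$.

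If $\omega=\infty$, then $X$ has the same moments as $\mathcal N(0,\Sigma_0)$, and $\Sigma_0=\Sigma_\infty$. Gaussian measures are determined by their moments, so $\rho_0=\rho_\infty$. From now on we assume $\rho_0\ne\rho_\infty$, and hence $\omega<\infty$. Define
\[
h_\alpha:=\begin{cases}
b_i/\lambda_i^\infty,&\alpha=2\mathbf e_i\text{ and }\kappa=\omega,\\
\cum_\alpha(X)\prod_i\bigl(\bar r_i/\sqrt{\lambda_i^\infty}\bigr)^{\alpha_i},&|\alpha|\ge3\text{ and }a\cdot\alpha=\omega,\\
0,&\text{otherwise},
\end{cases}
\]
and
\begin{equation}\label{eq:K}
K^2:=\sum_{|\alpha|\ge2}\frac{\gamma}{a\cdot\alpha}\,\frac{h_\alpha^2}{\alpha!}.
\end{equation}
The sum has finitely many nonzero terms, and $K>0$ exactly when $\omega\in\{\kappa,\sigma\}$.

\subsection{Gaussian identities}

Let $\g:=\mathcal N(0,I_d)$. The Hermite polynomials are given by $e^{z\cdot x-z\cdot z/2}=\sum_\alpha H_\alpha(x)z^\alpha/\alpha!$, where the dot product on $\mathbb C^d$ is bilinear. The Segal--Bargmann transform \cite{Bargmann}
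\[
\mathcal Sf(z):=\int e^{z\cdot x-z\cdot z/2}f(x)\dd\g(x)
\]
maps $H_\alpha$ to $z^\alpha$. It satisfies $\|f\|_{L^2(\g)}=\|\mathcal Sf\|_{\mathcal F}$, where, for $F=\sum_\alpha F_\alpha z^\alpha/\alpha!$,
\begin{equation}\label{eq:Fock}
\|F\|_{\mathcal F}^2:=\sum_\alpha\frac{|F_\alpha|^2}{\alpha!}=\pi^{-d}\int_{\mathbb C^d}|F(z)|^2e^{-|z|^2}\dd z.
\end{equation}
For $u\in\R^d$ and a symmetric matrix $\Gamma$ with $\|\Gamma\|\le1/2$, let $f_{u,\Gamma}$ be the density of $\mathcal N(u,I_d+\Gamma)$ with respect to $\g$. Then, for $1<q\le2$,
\begin{equation}\label{eq:kernel}
\mathcal Sf_{u,\Gamma}(z)=e^{z\cdot u+z\cdot\Gamma z/2},\qquad
\|f_{u,\Gamma}\|_{L^q(\g)}^q\le C_d\exp\Bigl(\frac{q(q-1)|u|^2}{2(1-\|\Gamma\|)}\Bigr).
\end{equation}
Indeed, the integral factorizes in an eigenbasis of $\Gamma$. In dimension one it equals $(1+\Gamma)^{(1-q)/2}v^{-1/2}e^{q(q-1)u^2/(2v)}$, with $v=1-(q-1)\Gamma$.

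If $\pi$ is the image of $\g$ under an $L$-Lipschitz homeomorphism of $\R^d$, Talagrand's inequality \cite{Talagrand} gives
\begin{equation}\label{eq:Tal}
W_2^2(\mu,\pi)\le2L^2\,\mathcal H(\mu\mid\pi)\qquad\text{for all }\mu\in\mathcal P_2(\R^d).
\end{equation}

\section{Leading-order asymptotics}\label{sec:leading}

In this section $s:=e^{-\omega t}$, $\hat x:=\Sigma_\infty^{-1/2}x$, and $t$ is large. We write $O(s^{k+})$ for a quantity that is $O(s^{k+\delta})$ for some $\delta>0$, and $O(s^{k-})$ for one that is $O(s^{k-\delta})$ for every $\delta>0$. Powers of $t$ are $O(s^{0-})$, and $O(s^{j+})O(s^{k-})=O(s^{(j+k)+})$.

\subsection{Truncation and cumulant expansion}

We separate the tails by means of the event $\Omega_t:=\{\Theta>e^t\}$. By Lemma~\ref{lem:cov},
\begin{equation}\label{eq:scale}
|r_i(t)X_i|\le C(e^{-t}\Theta)^{a_i}.
\end{equation}
Thus $|\Phi_tX|\le C$ on $\Omega_t^c$. For each fixed $\theta>0$ and large $t$, it follows that $\Phi_tX\in\theta\mathcal B_t$ on $\Omega_t^c$.

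\begin{lemma}[Size of the tails]\label{lem:tails}
We have $\PP(\Omega_t)=O(s^{2-})$, and $D_\theta(t)=O(s^{2-})$ for every $\theta>0$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:Theta}, $\omega\le\tau$ and Markov's inequality. Next, $D_\theta(t)\le\sum_i\E[r_i^2X_i^2;\Omega_t]$. A term with $a_i\ge\omega$ is $O(s^2)$. By \eqref{eq:scale}, a term with $a_i<\omega$ is at most $Ce^{-\nu t}\E\Theta^\nu$ for every $\nu\in[2a_i,2\omega)$.
\end{proof}

Put $\Gamma_t:=\Sigma_\infty^{-1}Q_t-I_d$, so that $\|\Gamma_t\|=O(e^{-\kappa t}+e^{-2\beta_*t})$. The density of $\mathcal N(y,Q_t)$ with respect to $\rho_\infty$ is $x\mapsto f_{\hat y,\Gamma_t}(\hat x)$. Define the polynomial
\[
h(x):=\sum_\alpha\frac{h_\alpha}{\alpha!}H_\alpha(\hat x).
\]

\begin{lemma}[Expansion of the truncated solution]\label{lem:bulk}
Let $\bar f_t$ be the density of $\Phi_tX\mathbf 1_{\Omega_t^c}+Z_t$ with respect to $\rho_\infty$. Then
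\[
\|\bar f_t-1-sh\|_{L^2(\rho_\infty)}=O(s^{1+}).
\]
\end{lemma}

\begin{proof}
Let $V:=\Sigma_\infty^{-1/2}\Phi_tX$ and $\bar V:=V\mathbf 1_{\Omega_t^c}$. Then $|\bar V|\le M$ for some $M>0$ independent of $t$. In the variable $\hat x$, the transform of $\bar f_t$ is
\[
F_t(z)=\E\,\mathcal Sf_{\bar V,\Gamma_t}(z)=e^{z\cdot\Gamma_tz/2}\,\E e^{z\cdot\bar V}.
\]
We must show that $\|F_t-1-s\sum_\alpha h_\alpha z^\alpha/\alpha!\|_{\mathcal F}=O(s^{1+})$. Choose $\nu\in(\omega,2\omega)$ so that no number $a\cdot\alpha$ lies in $(\omega,\nu]$. Then $\E\Theta^\nu<\infty$. Choose an integer $N\ge2$ with $N\beta_*\ge\nu$ and $\|\Gamma_t\|^{N/2}=O(e^{-\nu t})$. Note that $h_\alpha=0$ for $|\alpha|>N$.

We first bound the terms of degree greater than $N$. For $|u|\le M$ and $\|\Gamma\|\le1/2$, let $\varepsilon:=\max\{|u|/M,(2\|\Gamma\|)^{1/2}\}\le1$. If $\varepsilon>0$, then
\[
\mathcal Sf_{u,\Gamma}(z)=\mathcal Sf_{u/\varepsilon,\Gamma/\varepsilon^2}(\varepsilon z),
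\]
and $\|\mathcal Sf_{u/\varepsilon,\Gamma/\varepsilon^2}\|_{\mathcal F}\le C$ by \eqref{eq:kernel}. Hence the part of $\mathcal Sf_{u,\Gamma}$ of degree greater than $N$ has norm at most $C\varepsilon^N$, also when $\varepsilon=0$. By Minkowski's inequality and \eqref{eq:scale}, the corresponding part of $F_t$ has norm at most
\[
C\E|\bar V|^N+C\|\Gamma_t\|^{N/2}
\le C\E\bigl[(e^{-t}\Theta)^{N\beta_*};\Theta\le e^t\bigr]+Ce^{-\nu t}\le Ce^{-\nu t}.
\]

Now let $1\le|\alpha|\le N$. If $a\cdot\alpha\le\omega$, then \eqref{eq:scale} gives
\[
\E|V^\alpha|=O(e^{-(a\cdot\alpha)t}),\qquad
|\E\bar V^\alpha-\E V^\alpha|\le C\E\bigl[(e^{-t}\Theta)^{a\cdot\alpha};\Theta>e^t\bigr]\le Ce^{-\nu t}.
\]
If $a\cdot\alpha>\omega$, then $a\cdot\alpha>\nu$, and
\[
\E|\bar V^\alpha|\le C\E\bigl[(e^{-t}\Theta)^{a\cdot\alpha};\Theta\le e^t\bigr]\le Ce^{-\nu t}.
\]
We insert these bounds into the moment--cumulant formula. When $a\cdot\alpha>\omega$, each product either contains a factor of the second kind or is $O(e^{-(a\cdot\alpha)t})$. Therefore
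\begin{equation}\label{eq:cumtrunc}
\cum_\alpha(\bar V)=\begin{cases}
\cum_\alpha(V)+O(e^{-\nu t}),&a\cdot\alpha\le\omega,\\
O(e^{-\nu t}),&a\cdot\alpha>\omega.
\end{cases}
\end{equation}
For $|\alpha|\le2$ the first formula holds in both cases, because $\cum_\alpha(V)$ exists and is $O(e^{-(a\cdot\alpha)t})$.

Write $\log F_t(z)=\sum_{\alpha\ne0}c_\alpha(t)z^\alpha/\alpha!$ near the origin. Then $c_\alpha=\cum_\alpha(\bar V)$, except that $(\Gamma_t)_{ii}$ is added when $\alpha=2\mathbf e_i$. Since $Q_t+\Phi_t\Sigma_0\Phi_t=\Sigma_t$,
\[
c_{2\mathbf e_i}(t)=\frac{\lambda_i(t)-\lambda_i^\infty}{\lambda_i^\infty}+O(e^{-\nu t}).
\]
The other cumulants of $V$ of order at most two vanish. So do those with $|\alpha|\ge3$ and $a\cdot\alpha<\omega$, since $\omega\le\sigma$. Lemma~\ref{lem:cov} and \eqref{eq:cumtrunc} thus give
\[
c_\alpha(t)=sh_\alpha+O(s^{1+}),\qquad1\le|\alpha|\le N.
\]
The Taylor coefficients of $F_t-1$ of degree at most $N$ differ from those of $\log F_t$ by products of at least two such $c_\alpha$. These products are $O(s^2)$, which completes the proof.
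\end{proof}

\subsection{Construction of a coupling}

The operator $\mathcal L:=\Delta-\Sigma_\infty^{-1}x\cdot\nabla$ has the eigenfunctions $H_\alpha(\hat x)$, with eigenvalues $-(a\cdot\alpha)/\gamma$. Hence the polynomial
\[
\psi(x):=\sum_{|\alpha|\ge2}\frac{\gamma}{a\cdot\alpha}\frac{h_\alpha}{\alpha!}H_\alpha(\hat x)
\]
satisfies $-\mathcal L\psi=h$ and $\int|\nabla\psi|^2\dd\rho_\infty=\int h\psi\dd\rho_\infty=K^2$. Fix $\chi\in C_c^\infty(\R^d)$ equal to one on the unit ball, and put $\psi_t(x):=\chi(x/t)\psi(x)$. Each derivative of $\psi_t$ and of $\mathcal L\psi_t$ is uniformly bounded by a power of $t$. Since $\rho_\infty(|x|>t)\le Ce^{-ct^2}$,
\begin{equation}\label{eq:psi}
\int|\nabla\psi_t|^2\dd\rho_\infty=K^2+O(s),\qquad
\|\mathcal L\psi_t+h\|_{L^2(\rho_\infty)}=O(s).
\end{equation}

\begin{lemma}[Transport of the leading mode]\label{lem:map}
For large $t$, the map $\Psi_t(x):=x+s\nabla\psi_t(x)$ is a $2$-Lipschitz diffeomorphism of $\R^d$. The density $g_t$ of $\pi_t:=(\Psi_t)_\#\rho_\infty$ with respect to $\rho_\infty$ satisfies $1/2\le g_t\le2$ and
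\[
\|g_t-1-sh\|_{L^2(\rho_\infty)}=O(s^{2-}).
\]
\end{lemma}

\begin{proof}
The first claim holds because $s\|D^2\psi_t\|\le1/2$ everywhere. By the change of variables formula, uniformly in $x$,
\begin{align*}
\log g_t(\Psi_t(x))
&=s\,x\cdot\Sigma_\infty^{-1}\nabla\psi_t+\frac{s^2}2\nabla\psi_t\cdot\Sigma_\infty^{-1}\nabla\psi_t-\log\det(I_d+sD^2\psi_t)\\
&=-s\mathcal L\psi_t(x)+O(s^{2-})\\
&=-s\mathcal L\psi_t(\Psi_t(x))+O(s^{2-}).
\end{align*}
Hence $g_t=1-s\mathcal L\psi_t+O(s^{2-})$ uniformly, and \eqref{eq:psi} gives the result.
\end{proof}

\begin{proposition}[A nearly optimal coupling]\label{prop:coupling}
Fix $\theta\in(0,1)$. Let $\Pi_t$ be the Euclidean projection onto $\theta\mathcal B_t$, and put $\zeta_t:=\Phi_tX-\Pi_t(\Phi_tX)$. On an extension of the probability space there is $G_t\sim\rho_\infty$ such that
\begin{equation}\label{eq:coupling}
Y_t-G_t=\zeta_t+s\nabla\psi_t(G_t)+\xi_t,\qquad\|\xi_t\|_2=O(s^{1+}).
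\end{equation}
\end{proposition}

\begin{proof}
Let $P:=\Sigma_\infty^{-1/2}\Pi_t(\Phi_tX)$, so that $|P|^2\le4\theta^2\omega t$. The projection does not move $\Phi_tX$ on $\Omega_t^c$. Thus the density of $Y_t-\zeta_t$ with respect to $\rho_\infty$ is $\bar f_t+j_t$, where
\[
j_t(x):=\E\bigl[f_{P,\Gamma_t}(\hat x)-f_{0,\Gamma_t}(\hat x);\Omega_t\bigr].
\]
Choose $q\in(1,2)$ with $q\theta^2<1$. By Minkowski's inequality, \eqref{eq:kernel} and Lemma~\ref{lem:tails},
\[
\|j_t\|_{L^q(\rho_\infty)}^q\le C\,\PP(\Omega_t)^q\exp\Bigl(\frac{2q(q-1)\theta^2\omega t}{1-\|\Gamma_t\|}\Bigr)
=O\bigl(s^{(2q-2q(q-1)\theta^2)-}\bigr).
\]
This is $O(s^{2+})$, because $q-q(q-1)\theta^2-1=(q-1)(1-q\theta^2)>0$.

The function $\phi(y):=(1+y)\log(1+y)-y$ satisfies $\phi(y)\le C_q\min\{y^2,|y|^q\}$ for $y\ge-1$. Considering the larger of $|y_1|$ and $|y_2|$, we get $\phi(y_1+y_2)\le4C_q(y_1^2+|y_2|^q)$ whenever $y_1+y_2\ge-1$. Lemmas~\ref{lem:bulk} and \ref{lem:map} now yield
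\begin{align*}
\mathcal H(\Law(Y_t-\zeta_t)\mid\pi_t)
&=\int\phi\Bigl(\frac{\bar f_t-g_t}{g_t}+\frac{j_t}{g_t}\Bigr)g_t\dd\rho_\infty\\
&\le C\|\bar f_t-g_t\|_{L^2(\rho_\infty)}^2+C\|j_t\|_{L^q(\rho_\infty)}^q=O(s^{2+}).
\end{align*}
By Lemma~\ref{lem:map}, inequality \eqref{eq:Tal} applies to $\pi_t$ with a constant independent of $t$. Hence $W_2(\Law(Y_t-\zeta_t),\pi_t)=O(s^{1+})$. By the gluing lemma, we may realize an optimal coupling $(Y_t-\zeta_t,Y')$ of these measures on an extension of the space carrying $(X,Z_t)$. Then $G_t:=\Psi_t^{-1}(Y')$ satisfies \eqref{eq:coupling}.
\end{proof}

\subsection{Upper and lower Wasserstein bounds}

\begin{proof}[Proof of Theorem~\ref{thm:leading}]
Apply Proposition~\ref{prop:coupling} with $\theta=1-\eta$. We have $\|\zeta_t\|_2^2=D_{1-\eta}(t)$, and $\zeta_t=0$ on $\Omega_t^c$. By Lemma~\ref{lem:tails},
\begin{equation}\label{eq:cross}
\E|\zeta_t\cdot\nabla\psi_t(G_t)|\le\|\nabla\psi_t\|_\infty\bigl(D_{1-\eta}(t)\PP(\Omega_t)\bigr)^{1/2}=O(s^{2-}).
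\end{equation}
The first two terms on the right of \eqref{eq:coupling} are $O(s^{1-})$ in $L^2$. Expanding the square and using \eqref{eq:psi} and \eqref{eq:cross}, we obtain
\[
W_2^2(\rho_t,\rho_\infty)\le\|Y_t-G_t\|_2^2=D_{1-\eta}(t)+K^2s^2+O(s^{2+}).
\]
This is the upper bound. It also shows that both sides are $O(s^{2-})$.

For the lower bound, realize an optimal coupling $(Y_t,G_t^*)$ of $\rho_t$ and $\rho_\infty$ on an extension of the space carrying $(X,Z_t)$. Put $\Xi:=Y_t-G_t^*$, so that $\|\Xi\|_2=O(s^{1-})$. We estimate the cost on $\Omega_t^c$ and on $\Omega_t$ separately.

Taylor's formula along the coupling \eqref{eq:coupling} gives
\begin{align*}
\int\psi_t\dd(\rho_t-\rho_\infty)&=\E[\nabla\psi_t(G_t)\cdot(Y_t-G_t)]+O(s^{2-})\\
&=K^2s+O(s^{1+}).
\end{align*}
Along the optimal coupling, the same integral equals $\E[\nabla\psi_t(G_t^*)\cdot\Xi]+O(s^{2-})$. The event $\Omega_t$ contributes at most $\|\nabla\psi_t\|_\infty\|\Xi\|_2\PP(\Omega_t)^{1/2}=O(s^{2-})$ to this expectation. Hence
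\[
\E[\nabla\psi_t(G_t^*)\cdot\Xi;\Omega_t^c]=K^2s+O(s^{1+}).
\]
Using $|\Xi|^2\ge2v\cdot\Xi-|v|^2$ with $v=s\nabla\psi_t(G_t^*)$, and then \eqref{eq:psi}, we conclude that
\begin{equation}\label{eq:lower1}
\E[|\Xi|^2;\Omega_t^c]\ge K^2s^2-O(s^{2+}).
\end{equation}

Next, $\Phi_tX=\Xi+G_t^*-Z_t$, and $\mathcal B_t$ is convex and symmetric. Therefore
\[
\dist(\Phi_tX,(1+\eta)\mathcal B_t)\le|\Xi|+\dist\bigl(G_t^*,(1+\tfrac\eta2)\mathcal B_t\bigr)+\dist\bigl(Z_t,\tfrac\eta2\mathcal B_t\bigr).
\]
A centered Gaussian vector $G$ with covariance at most $c\Sigma_\infty$ satisfies
\[
\E\dist(G,\theta\mathcal B_t)^2\le\E\bigl[|G|^2;|\hat G|^2>4\theta^2\omega t\bigr]=O\bigl(s^{(2\theta^2/c)-}\bigr).
\]
With $c=1$, this shows that the second distance on the right is $O(s^{1+})$ in $L^2$. Since $Q_t\le2\Sigma_\infty$ and $Z_t$ is independent of $\Omega_t$, we also have
\[
\E\bigl[\dist(Z_t,\tfrac\eta2\mathcal B_t)^2;\Omega_t\bigr]=\PP(\Omega_t)\,O(s^{0+})=O(s^{2+}).
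\]
Taking $L^2$ norms on $\Omega_t$ gives $D_{1+\eta}(t)^{1/2}\le\|\Xi\mathbf 1_{\Omega_t}\|_2+O(s^{1+})$. After squaring,
\begin{equation}\label{eq:lower2}
\E[|\Xi|^2;\Omega_t]\ge D_{1+\eta}(t)-O(s^{2+}).
\end{equation}
The sum of \eqref{eq:lower1} and \eqref{eq:lower2} is the lower bound.
\end{proof}

\section{Sharp convergence rates}\label{sec:rates}

\subsection{The tail condition}

We first express the decay of $D_\theta$ in terms of the marginals of $\rho_0$. The resulting condition does not depend on $\theta$.

\begin{lemma}[Tail criterion]\label{lem:criterion}
Let $\theta,\nu>0$. Then $D_\theta(t)=O(e^{-2\nu t})$ if and only if
\[
\PP(|X_i|>r)=O\bigl(r^{-2\nu/a_i}(\log r)^{\nu/a_i-1}\bigr)\qquad\text{for every $i$ with }a_i<\nu.
\]
The same equivalence holds with $o$ in place of $O$.
\end{lemma}

\begin{proof}
Put $J_i(r):=\E(|X_i|-r)_+^2$. The ellipsoid $\theta\mathcal B_t$ lies between two centered cubes with sides proportional to $\sqrt t$, and $r_i(t)\asymp e^{-a_it}$. Hence
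\[
C^{-1}\sum_ie^{-2a_it}J_i\bigl(C\sqrt t\,e^{a_it}\bigr)\le D_\theta(t)\le C\sum_ie^{-2a_it}J_i\bigl(C^{-1}\sqrt t\,e^{a_it}\bigr).
\]
Since $J_i(r)\to0$, the indices with $a_i\ge\nu$ contribute $o(e^{-2\nu t})$. Let $a_i<\nu$ and $p:=2\nu/a_i>2$. For fixed $c>0$, the quantity $r=c\sqrt t\,e^{a_it}$ takes all large values, and $e^{-a_it}\asymp\sqrt{\log r}/r$. The $i$-th term is therefore $O(e^{-2\nu t})$ if and only if $J_i(r)=O(r^{2-p}(\log r)^{p/2-1})$. This is equivalent to the stated condition, because
\[
r^2\,\PP(|X_i|>2r)\le J_i(r)\le2\int_r^\infty y\,\PP(|X_i|>y)\dd y.
\]
Each step remains valid with $o$ in place of $O$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
We showed in Section~\ref{sec:prelim} that $\omega<\infty$. Parts~(2) and (3) follow from Theorem~\ref{thm:leading} with $\eta=1/2$ and Lemma~\ref{lem:criterion} with $\nu=\omega$.

By Theorem~\ref{thm:leading} and Lemma~\ref{lem:tails}, the upper limit in part~(1) is at most $-\omega$. Suppose that it is smaller. Then $K=0$, so $\omega=\tau$, and Theorem~\ref{thm:leading} gives $D_{3/2}(t)=O(e^{-2\nu t})$ for some $\nu>\tau$. Choose $i$ with $a_ip_i=2\tau$. Since $p_i\ge2$, we have $a_i\le\tau<\nu$. Lemma~\ref{lem:criterion} then implies $a_ip_i\ge2\nu$, a contradiction.
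\end{proof}

\subsection{Optimal moment assumptions}

\begin{corollary}\label{cor:moments}
Let $\rho_0\in\mathcal P_2(\R^d)$ and $\rho_0\ne\rho_\infty$. Put $\nu:=\min\{\kappa,3\beta_*\}$ and $p:=\max\{2,2\nu/\beta_*\}$.
\begin{enumerate}
\item If $\E|X_i|^{2\omega/a_i}<\infty$ for all $i$, then $e^{\omega t}W_2(\rho_t,\rho_\infty)\to K$.
\item If $\rho_0\in\mathcal P_p(\R^d)$, then $e^{\nu t}W_2(\rho_t,\rho_\infty)$ has a finite limit. It is positive if $\kappa\le3\beta_*$. If $\kappa>3\beta_*$, it is positive exactly when $\E[X_iX_jX_k]\ne0$ for some $i,j,k$ with $a_i=a_j=a_k=\beta_*$.
\item If $p>2$ and $\Sigma_0\ne0$, there is a datum with covariance $\Sigma_0$ and finite moments of all orders less than $p$ for which $e^{\nu t}W_2(\rho_t,\rho_\infty)$ is unbounded.
\end{enumerate}
\end{corollary}

\begin{proof}
The assumption in (1) gives $\PP(|X_i|>r)=o(r^{-2\omega/a_i})$, so Theorem~\ref{thm:rate}(3) applies. In (2) we have $\tau\ge\nu$ and $\sigma\ge3\beta_*$, so $\omega\ge\nu$. The limit is zero if $\omega>\nu$, and it is $K$ if $\omega=\nu$, by (1). It is therefore positive exactly when $\min\{\kappa,\sigma\}=\nu$, which is the stated condition.

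For (3), choose $i$ with $(\Sigma_0)_{ii}$ maximal, so that $a_i=\beta_*$. Take independent symmetric coordinates with the prescribed variances, with $\PP(|X_i|>r)\asymp r^{-p}(\log r)^{p/2}$ and the other coordinates Gaussian. Then $\omega=\tau=\nu>a_i$, and \eqref{eq:tail} fails.
\end{proof}

\begin{remark}[Competition between cumulants]
The leading cumulant need not be one of lowest order. Let $n=d=2$ and $a_1<a_2$. Suppose that $\rho_0$ is compactly supported, $\E X_1^3=0$, $\E[X_1^2X_2]\ne0$ and $\cum_{(4,0)}(X)\ne0$. Since $\kappa=2a_1+2a_2$, the rate is $\min\{2a_1+a_2,4a_1\}$. For $a_2>2a_1$ it is set by a fourth cumulant, although a third moment is nonzero.
\end{remark}

\subsection{Power-law tails}

\begin{corollary}\label{cor:power}
Suppose that $\Sigma_0\in\R I_d$ and $\PP(|X|>r)\sim c\,r^{-p}$, where $c>0$, $p>2$ and $p\beta_*/2<\min\{\kappa,\sigma\}$. Then
\[
W_2^2(\rho_t,\rho_\infty)\sim\frac{2c\,\bar r_1^{\,p}}{(p-1)(p-2)}\,(2p\gamma t)^{1-p/2}\,e^{-p\beta_*t}.
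\]
\end{corollary}

\begin{proof}
Here $\Phi_t=r_1(t)I_d$, $\omega=\tau=p\beta_*/2$ and $K=0$. The set $\mathcal B_t$ is the ball of radius $R:=\sqrt{2p\gamma t}$. Thus
\[
D_\theta(t)=\int_{\theta R}^\infty2(y-\theta R)\,\PP(r_1(t)|X|>y)\dd y\sim\frac{2c\,r_1(t)^p(\theta R)^{2-p}}{(p-1)(p-2)}.
\]
Apply Theorem~\ref{thm:leading}, let $t\to\infty$, and then let $\eta\to0$.
\end{proof}

\section{Two-sided bounds at all large times}\label{sec:alltimes}

\subsection{Comparison with truncated moments}

For a centered random vector $U$ and $G\sim\g$ independent of $U$ and $\widetilde U$, put
\begin{align*}
w(U)&:=W_2\bigl(\Law(U+G),\Law(\widetilde U+G)\bigr),\\
\mathcal H(U)&:=\mathcal H\bigl(\Law(U+G)\mid\Law(\widetilde U+G)\bigr).
\end{align*}
The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}[Two-sided Gaussian smoothing estimate]\label{lem:smoothing}
Let $U$ be centered with $\E|U|^2\le1/2$, and let $R\ge1$. The following bounds hold with a constant $C$ depending only on $d$.
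\begin{enumerate}
\item $w(U)^2\le3\mathcal H(U)\le CM_R(U)$.
\item If $L\ge6$ and $B$ is a $d\times d$ matrix with $\|B\|\le1/L$, then
\[
M_R(BU)\le C\bigl(w(U)^2+e^{-L^2R^2/16}\bigr)\bigl(1+w(U)^2e^{2R^2}\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:alltimes}]
Let $V_t:=Q_t^{-1/2}\Phi_tX$ and $w_t:=w(V_t)$. Since $Q_t\to\Sigma_\infty$, we have $W_2(\rho_t,\mu_t)\asymp w_t$. Also $\mathcal H(\rho_t\mid\mu_t)=\mathcal H(V_t)$ and $w_t\le2\|V_t\|_2\le Ce^{-\beta_*t}$. Proposition~\ref{prop:KPS}(3), Lemma~\ref{lem:cov} and the triangle inequality give
\begin{equation}\label{eq:split}
W_2^2(\rho_t,\rho_\infty)\asymp w_t^2+e^{-2\kappa t},\qquad
\mathcal E[\rho_t]-\mathcal E[\rho_\infty]\asymp\mathcal H(V_t)+e^{-2\kappa t}.
\end{equation}
The middle inequality of the theorem now follows from Lemma~\ref{lem:smoothing}(1).

The vector $V_t$ is the image of $U_t$ under a diagonal matrix whose diagonal entries have positive limits. Hence, if $T$ is large enough, $V_t=BU_{t-T}$ with $\|B\|\le1$ for all large $t$. For any $U$, the vector $BU+G$ has the law of $B(U+G)+(I_d-BB^\top)^{1/2}G'$, where $G'$ is an independent copy of $G$. The data processing inequality therefore gives $\mathcal H(V_t)\le\mathcal H(U_{t-T})$. The last inequality of the theorem follows from Lemma~\ref{lem:smoothing}(1) and \eqref{eq:split}.

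For the first inequality, we begin by showing that, for some $\nu<\infty$,
\begin{equation}\label{eq:nosuper}
W_2(\rho_t,\rho_\infty)\ge ce^{-\nu t}\qquad\text{for all large }t.
\end{equation}
If $X$ is Gaussian, then $\kappa<\infty$ and \eqref{eq:split} suffices. Otherwise $w_t>0$, because convolution with $\g$ is injective. Lemma~\ref{lem:smoothing}(2) with $B=I_d/6$ and $R^2=\log(1/w_t)$ gives $M_R(V_t/6)\le Cw_t^2$. The indicator of the event $\{|V_t|\le6R\}$ tends to one almost surely. Consequently, there is $\alpha$ with $|\alpha|\ge3$ such that
\[
\liminf_{t\to\infty}\bigl|\E[X^\alpha;|V_t|\le6R]-\E\widetilde X^\alpha\bigr|>0.
\]
Indeed, if all moments of $X$ are finite, one of them differs from that of $\widetilde X$, and dominated convergence applies. If not, $\E X_i^{2k}=\infty$ for some $i$ and $k\ge2$, and Fatou's lemma applies. Keeping only the term $\alpha$ in $M_R(V_t/6)$ gives $w_t\ge ce^{-(a\cdot\alpha)t}$, which proves \eqref{eq:nosuper}.

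Choose $L\ge6$ with $L^2\beta_*\ge32\nu$. After increasing $T$, we have $U_{t+T}=BV_t$ with $\|B\|\le1/L$ for all large $t$. For $R^2=\beta_*(t+T)$, the quantity $w_t^2e^{2R^2}$ is bounded. Lemma~\ref{lem:smoothing}(2), \eqref{eq:split} and \eqref{eq:nosuper} yield
\[
S(t+T)\le C\bigl(e^{-2\kappa t}+w_t^2+e^{-2\nu t}\bigr)\le CW_2^2(\rho_t,\rho_\infty).
\]

Finally, the three inequalities place $\mathcal E[\rho_t]-\mathcal E[\rho_\infty]$ between constant multiples of $W_2^2(\rho_t,\rho_\infty)$ and $W_2^2(\rho_{t-2T},\rho_\infty)$. Its exponent is thus given by Theorem~\ref{thm:rate}(1).
\end{proof}

\subsection{An example with irregular tails}\label{subsec:example}

Let $d=n=1$, write $a=a_1$, and put $x_k:=2^{2^k}$. Let $X$ be symmetric with $\PP(|X|=x_k)=x_k^{-5}$ for $k\ge k_0$. For large $k_0$, the remaining mass can be placed at two points $\pm y$ so that $\Sigma_0=\Sigma_\infty$. Then $p_1=5$ and $\omega=5a/2$.

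Define $t_k$ by $e^{-at_k}x_k=\sqrt{at_k}$. For $t_k-1\le t<t_k$, the atoms $\pm x_k$ contribute to the last term of $M_{\sqrt{at}}(U_t)$, so that
\[
S(t)\ge x_k^{-5}=(at_k)^{-5/2}e^{-5at_k}.
\]
At $t=t_k$ that term equals $e^{-2at_k}\sum_{j>k}x_j^{-3}=O(e^{-8at_k})$. Since $x_{k-1}\le e^{at_k}$ for large $k$, the truncated moment of order $m\ge3$ is bounded by $e^{-3at_k}\E|X|^3+x_k^{-5}(at_k)^{m/2}$. The Gaussian moments contribute $O(e^{-8at_k})$ to the series. Hence $S(t_k)=O(e^{-6at_k})$.

The ratios of the jumps of $S$ are thus unbounded, whereas $W_2(\rho_t,\rho_\infty)$ is continuous in $t$. So Theorem~\ref{thm:alltimes} fails with $T=0$. Applied at the times $t_k+T$, that theorem also gives
\[
\liminf_{t\to\infty}\frac{\log W_2(\rho_t,\rho_\infty)}t\le-3a<-\frac{5a}2=\limsup_{t\to\infty}\frac{\log W_2(\rho_t,\rho_\infty)}t.
\]

\appendix

\section{The two-sided Gaussian smoothing estimate}\label{app}

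\begin{proof}[Proof of Lemma~\ref{lem:smoothing}]
All constants in this proof depend only on $d$. Put $Y:=U+G$ and $\widetilde Y:=\widetilde U+G$. Then $I_d\le\Cov\widetilde Y\le\frac32I_d$.

\medskip\noindent
(1) The first inequality is \eqref{eq:Tal}. For the second, set
\[
m:=\PP(|U|>R),\qquad v:=\E[|U|^2;|U|>R],
\]
so that $m\le v\le1/2$. Let $f:=\E[f_{U,0};|U|\le R]$ and $\tilde f:=f_{0,\Cov U}$. By \eqref{eq:Fock} and \eqref{eq:kernel},
\[
\|f-\tilde f\|_{L^2(\g)}^2=\sum_\alpha\frac1{\alpha!}\bigl(\E[U^\alpha;|U|\le R]-\E\widetilde U^\alpha\bigr)^2\le CM_R(U).
\]
Here we used that, for $|\alpha|\le2$, the difference equals $-\E[U^\alpha;|U|>R]$ and has modulus at most $v$. We also have $\tilde f\ge(3/2)^{-d/2}$ and $\|\tilde f\|_{L^2(\g)}\le C$. Bounding the entropy by the $\chi^2$ divergence, we get
\[
\mathcal H\Bigl(\frac{f\g}{1-m}\Bigm|\tilde f\g\Bigr)\le C\|f-(1-m)\tilde f\|_{L^2(\g)}^2\le CM_R(U).
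\]
Moreover, $\mathcal H(\mathcal N(u,I_d)\mid\tilde f\g)\le|u|^2/2+C$. Since $\Law(Y)=f\g+\E[\mathcal N(U,I_d);|U|>R]$, convexity of the entropy gives
\[
\mathcal H(U)\le CM_R(U)+v/2+Cm\le CM_R(U).
\]

\medskip\noindent
(2) Write $w:=w(U)$. We first bound the tails of $U$. For $r\ge0$, the function $x\mapsto(|x|-r)_+$ is convex and $1$-Lipschitz. By Jensen's inequality and the bound $\E[|\widetilde Y|^2e^{|\widetilde Y|^2/4}]\le C$,
\[
\|(|U|-r)_+\|_2\le\|(|Y|-r)_+\|_2\le w+\|(|\widetilde Y|-r)_+\|_2\le w+Ce^{-r^2/8}.
\]
Consequently,
\begin{equation}\label{eq:Utail}
\E[|U|^2;|U|>r]\le4\E(|U|-r/2)_+^2\le C\bigl(w^2+e^{-r^2/16}\bigr).
\end{equation}
Set $\varepsilon^2:=w^2+e^{-L^2R^2/16}$ and $\bar U:=U\mathbf 1_{\{|BU|\le R\}}$. Since $|BU|>R$ implies $|U|>LR$,
\begin{equation}\label{eq:Btail}
\E[|BU|^2;|BU|>R]\le\|U-\bar U\|_2^2\le C\varepsilon^2.
\end{equation}
For $r\ge1$, \eqref{eq:Utail} and $L\ge6$ also give $\PP(|BU|>r)\le C(w^2+e^{-9r^2/4})$. Therefore
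\begin{equation}\label{eq:subg}
\E e^{2|B\bar U|^2}\le e^2+\int_1^R4re^{2r^2}\PP(|BU|>r)\dd r\le C\bigl(1+w^2e^{2R^2}\bigr).
\end{equation}

We now estimate the series in $M_R(BU)$. By \eqref{eq:Fock}, it is at most $\|F\|_{\mathcal F}^2$, where
\[
F(z):=\E e^{z\cdot B\bar U}-\E e^{z\cdot B\widetilde U}
=e^{-\zeta\cdot\zeta/2}\bigl(\E e^{\zeta\cdot\bar Y}-\E e^{\zeta\cdot\widetilde Y}\bigr),
\]
with $\zeta:=B^\top z$ and $\bar Y:=\bar U+G$. By \eqref{eq:Btail}, the laws of $\bar Y$ and $\widetilde Y$ admit a coupling with quadratic cost at most $C\varepsilon^2$. We use this coupling and the inequality $|e^x-e^y|\le|x-y|\max\{|e^x|,|e^y|\}$ for $x,y\in\mathbb C$. The Cauchy--Schwarz inequality gives
\[
|F(z)|^2\le C\varepsilon^2|\zeta|^2e^{|\zeta|^2}\bigl(\E e^{2\operatorname{Re}\zeta\cdot\bar Y}+\E e^{2\operatorname{Re}\zeta\cdot\widetilde Y}\bigr).
\]
The second expectation is at most $e^{3|\zeta|^2}$. The first is at most
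\[
e^{2|\zeta|^2}\E e^{2|z||B\bar U|}\le e^{2|\zeta|^2+|z|^2/2}\,\E e^{2|B\bar U|^2}.
\]
Since $|\zeta|\le|z|/6$, it follows from \eqref{eq:subg} that
\[
|F(z)|^2\le C\varepsilon^2\bigl(1+w^2e^{2R^2}\bigr)|z|^2e^{11|z|^2/18}.
\]
Integrating against $e^{-|z|^2}$ and adding \eqref{eq:Btail} proves (2).
\end{proof}

\end{document}
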